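# A direct proof of the Laustsen–Odell–Schlumprecht–Zsák dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Laustsen, Odell, Schlumprecht and Zsák proved that a bounded sequence of operators into $L_1$ either uniformly factors the identities of the spaces $\ell_1^k$ or has uniform approximate lattice bounds. We give a half-page proof from first principles: choose $k$ vectors greedily and invert one diagonally dominant matrix. The proof uses no selection lemma, blocking argument or complementation theorem, and it gives the optimal factorization constant. We also deduce the other two main results of their paper: the dichotomy for independent random matrices, now without a symmetry hypothesis, and the theorem on closed ideals of operators on $(\bigoplus_n\ell_1^n)_{c_0}$.

## 1. Introduction

Scalars are real or complex, measures are $\sigma$-finite, and $B_X$ is the closed unit ball of $X$. An operator $U$ *factors through $T$ with constant $K$* if $U=BTA$ with $\|A\|\|B\|\le K$. Factoring through a space means factoring through its identity.

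Call $g\in L_1(\mu)$, $g\ge0$, an *$\varepsilon$-bound* for $T\colon X\to L_1(\mu)$ if
$$
\|(|Tx|-g)^+\|_1\le\varepsilon\qquad(x\in B_X).
$$
Equivalently, $T(B_X)\subset\{f:|f|\le g\}+\varepsilon B_{L_1}$.

For a uniformly bounded sequence of operators $T_m\colon X_m\to L_1(\mu_m)$ on arbitrary Banach spaces, put
$$
\beta=\inf\Big\{\varepsilon>0:\ \text{the }T_m\text{ have $\varepsilon$-bounds }g_m\text{ with }\sup_m\|g_m\|_1<\infty\Big\}.
$$
Taking $g_m=0$ shows that $\beta\le\sup_m\|T_m\|$.

**Theorem 1.** *Exactly one of the following holds.*

*(i) There is $K$ such that, for every $k$, the identity of $\ell_1^k$ factors through some $T_m$ with constant $K$.*

*(ii) The $T_m$ have uniform approximate lattice bounds, that is, $\beta=0$.*

*Moreover, in case (i) the infimum of the admissible constants $K$ is $1/\beta$.*

### Previous work

Apart from its last sentence, this is the general dichotomy theorem of Laustsen, Odell, Schlumprecht and Zsák [7, Theorem 2.1], which contains their Theorem A. Leung [8] later used it to identify the maximal ideal of operators on $(\bigoplus_n\ell_\infty^n)_{\ell_1}$.

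The only proof I know in the literature is the original one. It has five stages:

1. a greedy choice of a long sequence of functions;
2. a counting argument that extracts functions with large mass on disjoint sets;
3. a second extraction by Rosenthal's lemma [9], in the probabilistic form of Johnson and Schechtman [4];
4. James's blocking argument [3];
5. Dor's theorem [1] that almost isometric copies of $\ell_1^k$ in $L_1$ are well complemented.

A second theorem of Dor is used to show that the alternatives are exclusive.

Known techniques can shorten stages 4 and 5. Rosenthal's relatively disjoint families span complemented subspaces [9]. Under different hypotheses, Figiel, Johnson and Schechtman [2, Proposition 4] factor the identity of $\ell_1^k$ through an operator into $L_1$. These routes still require constructing a large family and selecting a good subfamily.

### What is new

The proof below needs none of stages 2–5. It runs the greedy choice *at the critical level $\beta$*. Just below $\beta$ there are no uniform bounds, and this produces functions with mass almost $\beta$ on disjoint sets. Just above $\beta$ there are uniform bounds, and this leaves each function almost no mass on the other sets. Nothing has to be discarded, and the constant $1/\beta$ comes out directly.

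Working at the exact value of a modulus is a familiar device. It occurs in James's argument and in the usual proof of the subsequence splitting lemma, which goes back to Kadec and Pełczyński [5]. The final inversion of a nearly diagonal matrix is standard; compare [9, 2].

Section 2 is the entire proof of Theorem 1. Sections 3 and 4 derive Theorems C and B of [7] from it. No result of [7] is used.

## 2. Proof of Theorem 1

### If $\beta>0$, then (i) holds for every $K>1/\beta$

By scaling, assume $\|T_m\|\le1$ for all $m$. Fix $k\in\mathbb N$ and $0<\eta<\beta/6$, and put $\lambda=k/\eta$.

By the definition of $\beta$, there is $C$ such that every $T_m$ has a $(\beta+\eta)$-bound of norm at most $C$. Again by the definition of $\beta$, some $T=T_m$ has no $(\beta-\eta)$-bound of norm at most $\lambda(C+k)$. Let $g$ be a $(\beta+\eta)$-bound for this $T$ with $\|g\|_1\le C$.

Choose $x_1,\dots,x_k\in B_{X_m}$ successively so that the functions $f_j=Tx_j$ satisfy
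$$
\|(|f_j|-\lambda h_j)^+\|_1>\beta-\eta,\qquad\text{where }\ h_j=g+|f_1|+\dots+|f_{j-1}|.
$$
This is possible because $\|\lambda h_j\|_1\le\lambda(C+k)$. The sets $D_j=\{|f_j|>\lambda h_j\}$ then satisfy
$$
\int_{D_j}|f_j|>\beta-\eta,\qquad \int_{D_j}h_j\le\frac{\|f_j\|_1}{\lambda}\le\frac\eta k .
$$
The sets $E_j=D_j\setminus\bigcup_{i>j}D_i$ partition $D=\bigcup_jD_j$. Since $|f_j|\le h_i$ for $i>j$, and $g\le h_i$ for all $i$, we have
$$
\int_{E_j}|f_j|\ \ge\ \int_{D_j}|f_j|-\sum_{i>j}\int_{D_i}h_i\ \ge\ \beta-2\eta,
$$
$$
\int_{D}|f_j|\ \le\ \|(|f_j|-g)^+\|_1+\sum_{i}\int_{D_i}h_i\ \le\ \beta+2\eta .
$$

Define contractions $A\colon\ell_1^k\to X_m$ and $R\colon L_1(\mu_m)\to\ell_1^k$ by
$$
Ae_j=x_j,\qquad Rf=\Big(\int_{E_i}f\,\frac{\overline{f_i}}{|f_i|}\Big)_{i=1}^k .
$$
Then $RTAe_j=d_je_j+r_j$, where
$$
d_j=\int_{E_j}|f_j|\ge\beta-2\eta,\qquad \|r_j\|_1\le\int_{D\setminus E_j}|f_j|\le4\eta .
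$$
By the triangle inequality, $\|RTAv\|_1\ge(\beta-6\eta)\|v\|_1$ for all $v\in\ell_1^k$. So the $k\times k$ matrix $RTA$ is invertible, and $B=(RTA)^{-1}R$ satisfies
$$
BTA=I_{\ell_1^k},\qquad \|A\|\|B\|\le\frac1{\beta-6\eta}.
$$
The bound does not depend on $k$, and $\eta$ can be arbitrarily small. In particular, (i) or (ii) always holds.

### If (i) holds with constant $K$, then $\beta\ge1/K$

This part gives exclusivity and optimality. For $T\colon X\to L_1$ put
$$
\varphi_n(T)=\sup\Big\{\big\|\max_{j\le n}|Tx_j|\big\|_1:\ x_1,\dots,x_n\in B_X\Big\}.
$$
Since $\max_j|f_j|\le g+\sum_j(|f_j|-g)^+$, every $\varepsilon$-bound $g$ for $T$ gives
$$
\varphi_n(T)\le\|g\|_1+n\varepsilon. \tag{1}
$$

Suppose that all the $T_m$ have $\varepsilon$-bounds of norm at most $C$. Let $I_{\ell_1^k}=BT_mA$ with $\|A\|\le1$ and $\|B\|\le K$, and write $Bf=(\int b_jf)_{j\le k}$ with $b_j\in L_\infty$. Then $\|\sum_j\theta_jb_j\|_\infty\le K$ for all $\theta\in B_{\ell_\infty^k}$. Using a countable dense set of such $\theta$, we get $\sum_j|b_j|\le K$ almost everywhere. Hence
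$$
k=\sum_{j=1}^k\int b_j\,T_mAe_j\le K\varphi_k(T_m)\le K(C+k\varepsilon).
$$
Letting $k\to\infty$ gives $\varepsilon\ge1/K$. ∎

## 3. Random matrices with independent entries

Let $Z_m=\ell_\infty^m(\ell_1^m)$ be the space of $m\times m$ matrices with norm $\max_i\sum_j|x_{ij}|$ and unit vectors $e_{ij}$. The *entries* of an operator $T\colon Z_m\to L_1(\mathbb P)$ are the random variables $T_{ij}=Te_{ij}$.

**Theorem 2.** *Let $T_m\colon Z_m\to L_1(\mathbb P)$ be uniformly bounded, and suppose that each $T_m$ has independent entries. Then either (i) holds, or for every $\varepsilon>0$ there is $K$ such that each $T_m$ is within $\varepsilon$ of an operator that factors through some $\ell_\infty^N$ with constant $K$.*

For symmetric entries this is [7, Theorem C]. The proof there uses stages 3–5 above, the inequalities of Khintchine, Lévy and Hoffmann-Jørgensen, and the theorems of Grothendieck and Pietsch. We keep the form of its approximating operator, which retains a few entries in each row and truncates the rest. We need none of those tools.

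**Lemma 3.** *Let $T\colon Z_m\to L_1(\mathbb P)$ have independent symmetric entries and $\|T\|\le1$. For every $n$ there is an operator $S$ that factors through some $\ell_\infty^N$ with constant $3\sqrt n$ and satisfies $\|T-S\|\le2\varphi_n(T)/n$.*

*Proof.* Put $U_{ij}=T_{ij}\mathbf 1_{\{|T_{ij}|\le2n\}}$ and $w_{ij}=\|T_{ij}-U_{ij}\|_1$. Permuting coordinates within rows is an isometry of $Z_m$, so we may assume $w_{i1}\ge\dots\ge w_{im}$ for each $i$. Define $S_{ij}=T_{ij}$ for $j\le n$ and $S_{ij}=U_{ij}$ for $j>n$. Below, $\operatorname{Ave}_\rho$ is the average over $\rho\in\{\pm1\}^m$.

*The error.* If $m\le n$, then $S=T$. Otherwise let $M=\max_{i\le m,\,j\le n}|T_{ij}|$. Since $T_{lj}=\operatorname{Ave}_\rho\,\rho_l\sum_i\rho_iT_{ij}$, we have
$$
\mathbb EM\le\operatorname{Ave}_\rho\,\mathbb E\max_{j\le n}\Big|T\Big(\sum_i\rho_ie_{ij}\Big)\Big|\le\varphi_n(T)\le n .
$$
Thus $\mathbb P(M\le2n)\ge\frac12$.

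For $j\le n$, let $G_{ij}$ be the event that $T_{ij}$ is the only entry in the first $n$ columns whose modulus exceeds $2n$. These events are disjoint, and independence gives $\mathbb E(M\mathbf 1_{G_{ij}})\ge w_{ij}/2$. Therefore
$$
\|T-S\|\le\sum_i\max_{j>n}w_{ij}\le\frac1n\sum_i\sum_{j\le n}w_{ij}\le\frac{2\,\mathbb EM}{n}\le\frac{2\varphi_n(T)}n .
$$

*The variance.* For each $i$ choose $j_i$ maximizing $\|U_{ij}\|_2$. Put
$$
W=\sum_iT_{ij_i},\qquad Y=\sum_iU_{ij_i},\qquad \sigma^2=\mathbb E|Y|^2=\sum_i\max_j\|U_{ij}\|_2^2 .
$$
By symmetry, $2U_{ij}-T_{ij}$ has the same law as $T_{ij}$. By independence, $2Y-W$ has the same law as $W$, so $\mathbb E|Y|\le\mathbb E|W|\le1$. Hölder's inequality and expansion of the fourth moment give
$$
\sigma^6\le(\mathbb E|Y|)^2\,\mathbb E|Y|^4\le3\sigma^4+4n^2\sigma^2 .
$$
Hence $\sigma^2(\sigma^2-3)\le4n^2$, which forces $\sigma^2\le4n$.

*The factorization.* Suppose that each row of a matrix $z$ has $\ell_2$-norm at most $1$. The first $n$ columns of $z$ have norm at most $\sqrt n$ in $Z_m$, and the $U_{ij}$ are orthogonal in $L_2$. So
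$$
\|Sz\|_1\le\sqrt n+\Big\|\sum_i\sum_{j>n}z_{ij}U_{ij}\Big\|_2\le\sqrt n+\sigma\le3\sqrt n. \tag{2}
$$
Let $\Gamma=\{1,\dots,m\}\times\{\pm1\}^m$. Define $A\colon Z_m\to\ell_\infty(\Gamma)$ and $B\colon\ell_\infty(\Gamma)\to L_1$ by
$$
(Ax)(i,\rho)=\sum_j\rho_jx_{ij},\qquad By=S\hat y,\quad\text{where }\ \hat y_{ij}=\operatorname{Ave}_\rho\,\rho_j\,y(i,\rho).
$$
Then $\|A\|\le1$ and $BA=S$. By Bessel's inequality, each row of $\hat y$ has $\ell_2$-norm at most $\|y\|_\infty$. So (2) gives $\|B\|\le3\sqrt n$. ∎

*Proof of Theorem 2.* Assume that $\|T_m\|\le1$ and that (i) fails. By Theorem 1 and (1),
$$
\sup_m\varphi_n(T_m)/n\to0\qquad(n\to\infty).
$$
For symmetric entries, Lemma 3 finishes the proof.

In general, for $T=T_m$ define $\tilde T\colon Z_m\to L_1(\mathbb P\otimes\mathbb P)$ by
$$
\tilde Tx(\omega,\omega')=\tfrac12\big(Tx(\omega)-Tx(\omega')\big).
$$
This contraction has independent symmetric entries, and $\varphi_n(\tilde T)\le\varphi_n(T)$. Also $Tx=2\,\mathbb E_{\omega'}\tilde Tx+(\mathbb E\,Tx)\mathbf 1$. Applying Lemma 3 to $\tilde T$ shows that $T$ is within $4\varphi_n(T)/n$ of an operator that factors through $\ell_\infty^{N+1}$ with constant $6\sqrt n+1$. ∎

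## 4. Closed ideals

For completeness we deduce [7, Theorem B]. The strategy is that of [6, 7], except that we do not first reduce to locally finite matrices.

Let $X=(\bigoplus_n\ell_1^n)_{c_0}$, and let $\mathcal B(X)$ and $\mathcal K(X)$ be the bounded and the compact operators on $X$. Let $\overline{\mathcal G}$ be the norm closure of the class of operators that factor through $c_0$. Fix a surjection $q\colon\ell_1\to X$ of norm one, and put
$$
\mathcal M=\{T\in\mathcal B(X):Tq\in\overline{\mathcal G}\}.
$$
Every operator from $\ell_1$ to $X$ lifts through every surjection from a Banach space onto $X$. It follows that $\mathcal M$ is a closed two-sided ideal, and that it is the surjective hull $\overline{\mathcal G}^{\,\mathrm{(sur)}}(X)$ of [7].

**Theorem 4.** *We have*
$$
\{0\}\subsetneq\mathcal K(X)\subsetneq\overline{\mathcal G}(X)\subseteq\mathcal M\subsetneq\mathcal B(X).
$$
*Any other closed ideal lies between $\overline{\mathcal G}(X)$ and $\mathcal M$, and $\mathcal M$ is the unique maximal ideal.*

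For $T\in\mathcal B(X)$ write $Tx=(T_mx)_m$, where $T_m\colon X\to\ell_1^m$.

**Lemma 5.** *Let $F_1,F_2,\dots$ be finite-dimensional spaces and let $K>0$. Suppose that each $I_{F_k}$ factors through $T_m$ with constant $K$ for infinitely many $m$. Then the identity of $F=(\bigoplus_kF_k)_{c_0}$ factors through $T$.*

*Proof.* Let $P_N$ project $X$ onto its first $N$ summands. For fixed $N$, we have $\|T_mP_N\|\to0$ as $m\to\infty$, because $P_N$ has finite rank. For fixed $m$, we have $\|T_m(I-P_N)\|\to0$ as $N\to\infty$, because $T_m$ has finite rank and $X^*$ is an $\ell_1$-sum.

We can therefore choose $m_1<m_2<\cdots$ and $0=N_0<N_1<\cdots$ alternately so that, with $R_k=P_{N_k}-P_{N_{k-1}}$,
$$
I_{F_k}=B_kT_{m_k}A_k,\quad\|A_k\|\le1,\quad\|B_k\|\le K,\quad\|T_{m_k}(I-R_k)\|\le\frac1{4K}.
$$
Define $A\colon F\to X$ and $B\colon X\to F$ by $Av=\sum_kR_kA_kv_k$ and $Bx=(B_kx_{m_k})_k$. Then $\|A\|\le1$ and $R_k(Av-A_kv_k)=0$, so
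$$
\|(BTAv)_k-v_k\|=\|B_kT_{m_k}(I-R_k)(Av-A_kv_k)\|\le\tfrac12\|v\| .
$$
Thus $BTA$ is invertible. ∎

*Proof of Theorem 4.* Since $X$ has a basis, every nonzero closed ideal contains $\mathcal K(X)$. A projection onto a copy of $c_0$ belongs to $\overline{\mathcal G}(X)\setminus\mathcal K(X)$.

If $T$ is not compact, then $\limsup_m\|T_m\|>0$. Lemma 5 with $\dim F_k=1$ shows that $I_{c_0}$ factors through $T$. So every closed ideal containing $T$ contains $\overline{\mathcal G}(X)$.

Next, $\mathcal M$ is proper. Otherwise $q\in\overline{\mathcal G}$. Since surjections form an open set, $X$ would be a quotient of $c_0$, and $X^*=(\bigoplus_n\ell_\infty^n)_{\ell_1}$ would embed in $\ell_1$. This is impossible, because $\ell_1$ has cotype 2 while the cotype 2 constant of $\ell_\infty^n$ is at least $\sqrt n$.

It remains to show that every $T$ lying in a proper ideal belongs to $\mathcal M$. Apply Theorem 1 to $(T_m)$.

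Suppose that (i) holds. For $l\ge k$, the identity of $\ell_1^k$ factors through $\ell_1^l$ with constant $1$, and the identity of $\ell_1^l$ can factor through $T_m$ only if $m\ge l$. So Lemma 5 applies with $F_k=\ell_1^k$, and $I_X$ factors through $T$. This is a contradiction.

Hence (ii) holds. Given $\varepsilon>0$, take $\varepsilon$-bounds $g_m\in\ell_1^m$ with $\sup_m\|g_m\|_1<\infty$. Coordinatewise multiplication defines a bounded operator
$$
V\colon c_0=\Big(\bigoplus_m\ell_\infty^m\Big)_{c_0}\to X,\qquad Vy=(g_my_m)_m .
$$
For each $x\in B_X$ there is $y\in B_{c_0}$ with $\|Tx-Vy\|\le\varepsilon$. Indeed, take $y_m=0$ when $\|T_mx\|\le\varepsilon$, and use the $\varepsilon$-bound $g_m$ for the finitely many other $m$.

Choose such a $y^{(i)}$ for each $x=qe_i$, and define $U\colon\ell_1\to c_0$ by $Ue_i=y^{(i)}$. Then $\|Tq-VU\|\le\varepsilon$. As $\varepsilon$ was arbitrary, $T\in\mathcal M$. ∎

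We do not address the question, raised in [7], of whether $\overline{\mathcal G}(X)=\mathcal M$.

## References

1. L. E. Dor, *On projections in $L_1$*, Ann. of Math. 102 (1975), 463–474.
2. T. Figiel, W. B. Johnson and G. Schechtman, *Factorizations of natural embeddings of $\ell_p^n$ into $L_r$*, arXiv:math/9201202.
3. R. C. James, *Uniformly non-square Banach spaces*, Ann. of Math. 80 (1964), 542–550.
4. W. B. Johnson and G. Schechtman, *On subspaces of $L_1$ with maximal distances to Euclidean spaces*, in: Proceedings of Research Workshop on Banach Space Theory (Iowa City, 1981), University of Iowa, 1982, 83–96.
5. M. I. Kadec and A. Pełczyński, *Bases, lacunary sequences and complemented subspaces in the spaces $L_p$*, Studia Math. 21 (1961/62), 161–176.
6. N. J. Laustsen, R. J. Loy and C. J. Read, *The lattice of closed ideals in the Banach algebra of operators on certain Banach spaces*, J. Funct. Anal. 214 (2004), 106–131.
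7. N. J. Laustsen, E. Odell, Th. Schlumprecht and A. Zsák, *Dichotomy theorems for random matrices and closed ideals of operators on $(\bigoplus_{n=1}^\infty\ell_1^n)_{c_0}$*, J. London Math. Soc. 86 (2012), 235–258; arXiv:1009.2923.
8. D. H. Leung, *Ideals of operators on $(\oplus\ell^\infty(n))_{\ell^1}$*, arXiv:1310.7352.
9. H. P. Rosenthal, *On relatively disjoint families of measures, with some applications to Banach space theory*, Studia Math. 37 (1970), 13–36.
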